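# Optimal Error and Maximal Network Size in Time-Multiplexed Gaussian Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement across $M$ sensors and $R$ time bins, each carrying $\bar n$ photons, lowers the quantum Cramér–Rao bound for an average phase to order $1/(RM\bar n)^2$. However, the estimators proposed for this setting only approach that scaling, and they assume accurate prior knowledge of every local phase. Here, we determine the optimal mean squared error for unknown phases, up to universal constants, over Gaussian probes and local Gaussian measurements with arbitrary feedback between runs. With $n=R\bar n$ photons per node and transmission $\eta$, it is
$$\frac1{M^2n^2}+\frac1{Mn^4}+\frac{1-\eta}{\eta Mn},$$
under logarithmic conditions on the resources. Without loss, simultaneous Heisenberg scaling in photons, nodes, and repetitions is therefore attainable if and only if $M=O(n^2)$. Displaced continuous-variable GHZ states and homodyne detection reach the optimum. Probes built from one squeezer, which optimize the Cramér–Rao bound, lose Heisenberg scaling once $M\gg n$.

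***Introduction—*** Distributed quantum sensing uses entanglement to estimate a global function of phases held at different nodes. For the average phase, the Gaussian probe with the best quantum Cramér–Rao bound (QCRB) is one squeezed vacuum divided among the nodes [1]. Single-squeezer networks have accordingly been studied in theory [2,3] and in experiment [4].

Yoo, Kwon, and Hong [5] extended this construction to temporal modes and obtained the QCRB $1/[8\bar N(\bar N+1)]$, where $\bar N=RM\bar n$. They saturate it at one operating point. Near that point, their homodyne estimator has an error of order $1/(R^{1+s}M^2\bar n^2)$ for $s<1$. This assumes that the average is already known to order $1/(R^sM\bar n)$ and that the mean squared spread of the local phases is of the same order. Later work has analyzed related Gaussian networks through their Fisher information [6,7].

Such assumptions become more demanding as the network grows, and the photons needed to meet them must be counted. For a single phase, cascades of increasingly squeezed states remove the need for prior knowledge [8,9]. A network also has $M-1$ nuisance phases, and a Gaussian probe cannot be made independent of all of them [10]. To our knowledge, their effect on the optimal error has not been determined.

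In this Letter, we determine it. We construct a protocol that reaches the exponent $s=1$ with each phase unknown throughout an interval of length $\pi$. We then prove a matching lower bound for every run length. The bound contains a term that is absent from the QCRB and that fixes the largest network in which Heisenberg scaling (HS) is possible.

***Distributed phase sensing with feedback—*** In each time bin $t=1,\dots,R$, node $j$ applies $\exp(i\phi_j\hat a_{t,j}^\dagger\hat a_{t,j})$, followed by loss with known transmission $\eta$. The target is $\phi_{\rm avg}=M^{-1}\sum_j\phi_j$.

A *Gaussian protocol* divides the bins into runs of at most $R_t\le R$ bins. Each run uses an arbitrary Gaussian state of all its spatiotemporal modes, with mean photon number at most $\bar n$ per mode. Each node then performs a Gaussian measurement on its own bins, for example homodyne or heterodyne detection. The length, probe, and measurements of a run may depend arbitrarily on all outcomes of earlier runs. This class contains the time-separable (TS, $R_t=1$) and time-multiplexed (TM, $R_t=R$) homodyne schemes of Ref. [5].

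We allow any estimator, biased or not, and measure its worst-case error,
$$\Delta^2\phi=\sup_{\boldsymbol\phi\in[-\pi/2,\pi/2]^M}\mathbb E_{\boldsymbol\phi}(\hat\phi-\phi_{\rm avg})^2 .$$
We write
$$n=R\bar n,\qquad n_t=R_t\bar n,\qquad Q=n\,n_t,\qquad \ell=\frac{1-\eta}{\eta}.$$
The letters $c$, $C$, and $C_0$ denote positive universal constants, and $c$ and $C$ may change from line to line. Vacuum quadratures have variance $1/2$.

***Optimal Error of Time-Multiplexed Gaussian Probes—*** Our result is expressed through
$$\Delta_*^2=\frac1{M^2Q}+\frac1{MQ^2}+\frac{\ell}{Mn}.\tag{1}$$

**Theorem.** *Let $n_t\ge1$ and $\eta n\ge1$.*

*(a) If $R\ge8\log_2n$ and $\eta n\ge C_0\ln(2M)$, an explicit Gaussian protocol with homodyne detection has $\Delta^2\phi\le C\Delta_*^2$.*

*(b) Every Gaussian protocol has $\Delta^2\phi\ge c\Delta_*^2$.*

*(c) If the covariance matrix of every probe has at most one eigenvalue below $1/2$, then also $\Delta^2\phi\ge c/(MnQ)$.*

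Part (a) is proved in Supplemental Material A, and parts (b) and (c) in Supplemental Material B–D. Part (c) covers one squeezer per run followed by arbitrary passive optics and displacements. The first two terms of the bound in (b), and the bound in (c), hold even if every phase is known beforehand to within $Q^{-1/2}$.

The first and third terms of Eq. (1) are the familiar limits set by photon-number fluctuations [1,5] and by loss [11]. The new statements are the second term, the attainability of the sum uniformly in all parameters, and part (c).

***Time-Separable, Time-Multiplexed, and Single-Squeezer Schemes—*** Take $\eta=1$. In the range of part (a), the optimal errors are
$$\Delta^2\phi^{\rm(TM)}\asymp\frac1{(RM\bar n)^2}\left[1+\frac{M}{R^2\bar n^2}\right],\qquad
\Delta^2\phi^{\rm(TS)}\asymp\frac1{RM^2\bar n^2}\left[1+\frac{M}{R\bar n^2}\right].\tag{2}$$
Time multiplexing thus has two benefits. It gives the exact $1/R^2$ law, and it enlarges by a factor $R$ the range of $M$ over which the error falls as $1/M^2$. For $R_t=R^s$ and $M\le Q$, Eq. (1) recovers the rate of Ref. [5] without its assumptions of prior knowledge.

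Part (c) shows that the probe selected by the QCRB is suboptimal in large networks. With $R_t=R$, its error is at least $c/(Mn^3)$, which rules out HS for $M\gg n$. At $M=n^2$, every single-squeezer protocol has error at least $cn^{-5}$, whereas ours has error at most $Cn^{-6}$.

***Optimal Probe and Estimator—*** For $1\le g\le\nu\le n_t$, take $T=\lceil\nu/\bar n\rceil$ bins. Let $\hat x_j,\hat p_j$ be the quadratures of $T^{-1/2}\sum_t\hat a_{t,j}$, and leave the orthogonal temporal modes in vacuum. With $\Pi=\mathbf 1\mathbf 1^{\mathsf T}/M$, define the pure Gaussian probe $|\nu,g\rangle$ by
$$\langle\hat x_j\rangle=\sqrt\nu,\quad\langle\hat p_j\rangle=0,\quad
V_x=\tfrac12\left[Mg\,\Pi+g^{-1}(1-\Pi)\right],\quad V_p=\tfrac14V_x^{-1},\tag{3}$$
with no $x$–$p$ correlations. This is a displaced state of the van Loock–Braunstein GHZ family [12]. Its common mode is phase squeezed, and its $M-1$ differential modes are amplitude squeezed. Each node receives at most $(\nu+g)/2\le\nu$ photons, hence at most $\bar n$ per bin.

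Each node measures the phase quadrature of all its bins and adds the outcomes with weight $T^{-1/2}$ to obtain $y_j$. Let $\epsilon_j$ be $\phi_j$ minus the local-oscillator phase. We use a bar and "var" for the mean and variance over nodes. The statistic $Y=\bar y/\sqrt{\eta\nu}$ is Gaussian, with mean $\overline{\sin\epsilon}$ and variance
$$v=\frac1{2M\nu}\left[Mg\,\big(\overline{\sin\epsilon}\big)^2+\frac{\big(\overline{\cos\epsilon}\big)^2}{Mg}+\frac{{\rm var}(\sin\epsilon)}{g}+g\,{\rm var}(\cos\epsilon)+\ell\right].\tag{4}$$

Equation (4) explains the exponents. In the lossless TM case, $g$ and $\nu$ are of order $n$, and each local phase can be calibrated to order $1/n$. The third and fourth terms then both contribute $1/(Mn^4)$. With vacuum in the differential modes, the third would contribute $1/(Mn^3)$.

We use these probes in a *feedback loop*, in the spirit of Refs. [8,9]. Its inputs are reference phases $\vartheta_j$ and a window $h$. Let $K=\lfloor\log_2(n/16)\rfloor$, let $\nu_*$ be the largest power of two not exceeding $n_t$, and set $\theta_6=0$. For $k=7,\dots,K$, put
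$$\nu_k=\min(2^k,\nu_*),\qquad g_k=\min(2^{k-7},\nu_*).$$
Perform $2^k/\nu_k$ runs with probe $|\nu_k,g_k\rangle$ and local-oscillator phases $\vartheta_j+\theta_{k-1}$, and average their statistics to obtain $Y_k$. Then let $\theta_k$ be the point of $[-h,h]$ closest to $\theta_{k-1}+Y_k$.

As in Ref. [13], local estimation precedes collective estimation.

1. Each node measures each of its two quadratures on $\lfloor R/8\rfloor$ coherent pulses of $\bar n$ photons. It sets $\vartheta_j\in(-\pi,\pi]$ to the argument of the averaged complex amplitude.
2. Each node runs its own loop, with $M=1$ and $h=1/10$, and adds the output $\theta_K$ to $\vartheta_j$.
3. The network runs the $M$-node loop with $h=1/5$ and reports $\hat\phi=\bar\vartheta+\theta_K$.

***Role of Optical Loss—*** The constants in the theorem do not depend on $\eta$, so Eq. (1) describes the whole crossover from HS to the loss limit. The TM error is of Heisenberg order precisely when $M=O(n^2)$ and $\ell Mn=O(1)$. The nuisance term exceeds the loss term only when $\ell<n/Q^2$, so it is chiefly a limit on nearly ideal networks. At fixed $\eta<1$, the loss term sets the order of the error, and time multiplexing changes only its prefactor.

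***Discussion—*** We have found the optimal error of Gaussian distributed phase sensing when the local phases must be learned from the same photon budget. Simultaneous HS holds up to $M$ of order $(R\bar n)^2$ and fails beyond it. Reaching this size requires more than one squeezed mode.

We have not optimized the constants. The lower bound does not cover non-Gaussian resources [14], joint detection across nodes, pulses that visit several nodes, or feedback within an entangled run. How far each of these extends the Heisenberg range is left open here.

## Supplemental Material

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable and $|\cdot|$ for the Euclidean norm.

### A. Error of the protocol

*Resources.* Choose $C_0$ large enough that $n\ge2^{11}$. Since $R_t<2\nu_*/\bar n$, step $k$ of a loop uses at most $2^{k+1}/\bar n+1$ bins. A loop therefore uses at most $R/4+K\le3R/8$ bins. Stage 1 uses at most $R/4$, so the total is at most $R$.

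*One loop.* Suppose that the offsets $\delta_j=\phi_j-\vartheta_j$, which may be random, satisfy $|\delta_j|\le h\le1/5$. Put
$$d_j=\delta_j-\bar\delta,\qquad b=\overline{\sin d},\qquad e_k=\bar\delta-\theta_k .$$
In step $k$ we have $\epsilon_j=e+d_j$, where $e=e_{k-1}$, $|e|\le2/5$, and $\overline{d^2}\le1/25$. From $\overline{\sin\epsilon}=\sin e\,\overline{\cos d}+b\cos e$ we obtain $|\overline{\sin\epsilon}|\le|e|+|b|$ and
$$|\overline{\sin\epsilon}-e|\le|e|\big(e^2/6+\overline{d^2}/2\big)+|b|\le|e|/20+|b| .$$
Comparing with $\sin e$ and $\cos e$ also gives
$${\rm var}(\sin\epsilon)\le\overline{d^2},\qquad{\rm var}(\cos\epsilon)\le2e^2\,\overline{d^2}+\overline{d^4}/2 .$$

Now $Y_k=\overline{\sin\epsilon}+\sqrt{v_k}\,\gamma$, where $\gamma$ is standard normal and independent of the past. The variance $v_k$ is Eq. (4) with $\nu=2^k$ and $g=g_k$. Because $g_k/2^k\le1/128$,
$$\sqrt{v_k}\le\frac{|e|}{10}+|b|+\beta_k,\qquad
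\beta_k^2=\frac{1+M\overline{d^2}}{M^2\,2^kg_k}+\frac{\overline{d^4}}{M}+\frac{\ell}{M2^k}.$$
Projection onto $[-h,h]$ cannot increase the distance to $\bar\delta$. For $p\in\{2,6\}$ we have $\|\gamma\|_p\le2$, so
$$\|e_k\|_p\le\tfrac14\|e_{k-1}\|_p+3\|b\|_p+2\|\beta_k\|_p .$$
Since $\beta_k\le2^{K-k}\beta_K$, iteration gives
$$\|e_K\|_p\le Cn^{-2}\|\bar\delta\|_p+4\|b\|_p+4\|\beta_K\|_p .\tag{A1}$$
Here $2^K\asymp n$ and $2^Kg_K\asymp Q$.

*Stage 1.* After rescaling, the complex outcome is $\sqrt{2\eta\bar n\lfloor R/8\rfloor}\,e^{i\phi_j}$ plus isotropic vacuum noise. The event that all offsets are at most $1/10$ therefore fails with probability at most $Me^{-c\eta n}$. Condition on this product event. The offsets remain independent. They are symmetric about zero, because $|\phi_j|\le\pi/2$ prevents the argument from wrapping.

*Stage 2.* For one node, $b=d=0$. The mean of $Y_k$ is odd in $e$ and its variance is even, so the loop preserves symmetry. The new offsets $\delta_j$ are thus independent, symmetric, and bounded by $1/5$. By Eq. (A1),
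$$\|\delta_j\|_6\le C\sigma,\qquad\sigma^2=1/Q+\ell/n\le2 .$$

*Stage 3.* Khintchine's inequality gives $\|\bar\delta\|_6\le C\sigma/\sqrt M$. Let $f(x)=\sin x-x$, so that $b=\overline{f(d)}$. Since $|f'(x)|\le x^2/2$,
$$|b-\overline{f(\delta)}|\le2|\bar\delta|\,\overline{\delta^2}.$$
The variables $f(\delta_j)$ are independent, centered, and bounded by $|\delta_j|^3/6$. Hölder's inequality then yields $\|b\|_2\le C\sigma^3/\sqrt M$. Moreover, $\mathbb E\,\overline{d^2}\le C\sigma^2$ and $\mathbb E\,\overline{d^4}\le C\sigma^4$.

The final error is $-e_K$. Equation (A1), together with $n^{-2}\le1/Q\le\sigma^2\le2$ and $\ell/n\le1$, gives
$$\mathbb E\,e_K^2\le C\left[\frac1{M^2Q}+\frac{\sigma^4}{M}+\frac{\ell}{Mn}\right]\le C\Delta_*^2 .$$

The estimator is always bounded. For large $C_0$, failure of stage 1 therefore adds at most $CM^{-1}e^{-c\eta n/2}$. This is at most $C/(Mn^4)\le C/(MQ^2)$ if $\eta\ge1/2$, and at most $C\ell/(Mn)$ otherwise. This proves (a). ∎

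### B. Fisher information of one run

Consider a run of $T$ bins, and put $\nu=T\bar n\le n_t$. Up to classical post-processing, a Gaussian measurement is a passive interferometer followed by single-mode general-dyne measurements. This follows from the Bloch–Messiah decomposition [15]. The local interferometers and the loss commute with the phase shifts, so we absorb them into the probe. Doing so does not increase the number of covariance eigenvalues below $1/2$.

The resulting state has mean $r_0$, covariance $V\ge(1-\eta)/2$, and at most $\eta\nu$ photons per node. Identify the phase space of a node with $\mathbb C^T$, so that the phases act as the real orthogonal map $O=\bigoplus_je^{i\phi_j}$. The outcome is Gaussian, with mean $Ar_0$ and covariance $\Sigma=AVA^{\mathsf T}+\Gamma$, where $A=PO$. For each mode,
$$P={\rm diag}(\sqrt\tau,\sqrt{1-\tau}),\qquad\Gamma=\tfrac12{\rm diag}(1-\tau,\tau),\qquad\tfrac12\le\tau\le1,$$
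with $\tau$ depending on the mode. Homodyne detection is $\tau=1$.

Let $\Omega$ be the symplectic form, and put $V_0=V-\frac12$ and $W=V+\Omega V\Omega^{\mathsf T}-1$. The uncertainty relation $V^{-1}\le4\Omega V\Omega^{\mathsf T}$ and the photon constraint give
$$0\le V_0V^{-1}V_0\le W,\qquad V^{-1}\le4(1+W),\qquad{\rm tr}\,W_{jj}+2|r_{0,j}|^2\le4\eta\nu,\tag{B1}$$
where subscripts denote node blocks.

If $z^{\mathsf T}Vz\le1$, then $z^{\mathsf T}(1+W)^{-1}z\le4$. Setting $z'=(1+W)^{-1}z$ and $w=W^{1/2}z'$ gives
$$z=z'+W^{1/2}w,\qquad|z'|,|w|\le2,\qquad\text{and hence}\quad|z_j|\le6\sqrt{n_t}.\tag{B2}$$

For a set $I$ of nodes, define
$$\mathcal Z_{\boldsymbol\phi}=\Big\{z:\ z^{\mathsf T}Vz\le1,\ \sum_j|{\rm Im}(e^{i\phi_j}z_j)|^2\le2\Big\},\qquad
G_I(\boldsymbol\phi)=\max_{z\in\mathcal Z_{\boldsymbol\phi}}\sum_{j\in I}|z_j| .$$
If $u^{\mathsf T}\Sigma u\le1$, then $A^{\mathsf T}u\in\mathcal Z_{\boldsymbol\phi}$. The first condition is immediate. The second holds because $1-\tau\le\tau$ implies $|{\rm Im}\,Pu|^2\le2u^{\mathsf T}\Gamma u$.

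**Lemma 1.** *The Fisher information for a common shift of the phases in $I$ satisfies $F_I\le24\eta\nu\,G_I^2$.*

*Proof.* Let $J$ act as multiplication by $i$ on the nodes in $I$ and as zero elsewhere. The outcome mean has derivative $AJr_0$. Since $J$ is antisymmetric, $\dot\Sigma=A(JV_0+V_0J^{\mathsf T})A^{\mathsf T}$.

Put $B=A^{\mathsf T}\Sigma^{-1}A$, which satisfies $B\le V^{-1}$. The Gaussian Fisher formula and Eq. (B1) give
$$\begin{aligned}
F_I&=(Jr_0)^{\mathsf T}BJr_0+\tfrac12{\rm tr}\big[(\Sigma^{-1}\dot\Sigma)^2\big]\\
&\le(Jr_0)^{\mathsf T}BJr_0+2\,{\rm tr}(BJV_0BV_0J^{\mathsf T})\le{\rm tr}(BX),
\end{aligned}$$
where $X=J(r_0r_0^{\mathsf T}+2W)J^{\mathsf T}$. This matrix is supported on $I$ and has ${\rm tr}X_{jj}\le8\eta\nu$.

We now use the Gaussian averaging familiar from the little Grothendieck inequality. Let $\xi\sim\mathcal N(0,X)$, $u=\Sigma^{-1}A\xi$, and $z=A^{\mathsf T}u=B\xi$. Then $u^{\mathsf T}\Sigma u=\xi^{\mathsf T}B\xi$, so $\sum_{j\in I}|z_j|\le G_I\sqrt{\xi^{\mathsf T}B\xi}$.

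A centered Gaussian vector satisfies $\mathbb E|z_j|^4\le3(\mathbb E|z_j|^2)^2$, and hence $(\mathbb E|z_j|^2)^{1/2}\le\sqrt3\,\mathbb E|z_j|$ by Hölder's inequality. Therefore
$${\rm tr}(BX)=\sum_{j\in I}\mathbb E\,z_j\cdot\xi_j\le\sqrt{24\eta\nu}\;\mathbb E\sum_{j\in I}|z_j|\le\sqrt{24\eta\nu}\;G_I\sqrt{{\rm tr}(BX)} .\qquad∎$$

We write $F$ and $G$ when $I$ contains all nodes.

### C. Averaging over the unknown phases

At special phases, $G^2$ can be of order $M^2n_t$. We show that a smooth distribution cannot concentrate on such phases. Let $\varrho$ be a compactly supported $C^1$ probability density on $\mathbb R^M$. Define its score $s=\nabla\ln\varrho$ and
$$\Lambda(\varrho)=\Big(\frac1M\sum_j\mathbb E_\varrho s_j^4\Big)^{1/2}.$$

The next lemma is a Hardy inequality with many singular sets; see Ref. [16] for multipolar inequalities with point singularities. Its proof uses the classical supersolution method.

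**Lemma 2.** *Let $8\le m\le M$ and $L\le e^m$. For $q=1,\dots,L$, let $S_q$ be a set of $m$ nodes, let $\alpha_{qj}$ be real, and put $D_q=\sum_{j\in S_q}\sin^2(\phi_j-\alpha_{qj})$. Then*
$$\mathbb E_\varrho\max_qD_q^{-1}\le C(1+\Lambda)M^{1/2}m^{-3/2}.$$

*Proof.* Add $\varepsilon>0$ to every $D_q$, to be removed at the end by monotone convergence. Differentiation gives $|\nabla D_q|^2\le4D_q$ and $\nabla^2D_q\ge2m-4D_q$. With $a=m/8$ we have $4(a+1)\le m$, so
$$\nabla^2D_q^{-a}\le-aD_q^{-a}(m/D_q-4).$$
Let $\Psi=\sum_qD_q^{-a}$, and let $\langle\cdot\rangle$ denote the average over $q$ with weights $D_q^{-a}/\Psi$. Then
$$-\nabla^2\ln\Psi\ge-\nabla^2\Psi/\Psi\ge a\big(m\langle D^{-1}\rangle-4\big).$$

Let $s_*^2=\max_{|S|=m}\sum_{j\in S}s_j^2$. By Cauchy–Schwarz, $\mathbb Es_*^2\le\sqrt{mM}\,\Lambda$. Since $\nabla D_q$ is supported on $S_q$,
$$s\cdot\nabla\ln\Psi\le2a\langle D^{-1/2}\rangle s_*\le a\Big(\frac m2\langle D^{-1}\rangle+\frac{2s_*^2}{m}\Big).$$
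Integration by parts gives $\mathbb E[s\cdot\nabla\ln\Psi]=-\mathbb E\nabla^2\ln\Psi$. Combining the last two displays,
$$\mathbb E\langle D^{-1}\rangle\le8/m+4\Lambda M^{1/2}m^{-3/2}.$$
Finally, the power-mean inequality gives $\langle D^{-1}\rangle\ge(\Psi/L)^{1/a}\ge e^{-8}\max_qD_q^{-1}$. ∎

**Lemma 3.** *Every run satisfies $\mathbb E_\varrho G^2\le CMn_t(1+\Lambda)$. If $V$ has at most one eigenvalue below $1/2$, then $\mathbb E_\varrho G^2\le C[n_t+M(1+\Lambda)]$.*

*Proof.* Let $|z|_{(k)}$ be the $k$th largest of $|z_1|,\dots,|z_M|$, and let $Z_k(\boldsymbol\phi)$ be its maximum over $\mathcal Z_{\boldsymbol\phi}$. Fix $8\le m\le M/2$.

*Covering.* We use the dual Sudakov inequality [17]: for any seminorm $N$, the Euclidean unit ball is covered by at most $e^m$ balls of $N$-radius $C\,\mathbb EN(\gamma)/\sqrt m$, where $\gamma$ is a standard Gaussian vector. Take
$$N(w)=\Big(\sum_j|(W^{1/2}w)_j|^8\Big)^{1/8}.$$
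Since $\mathbb E|(W^{1/2}\gamma)_j|^8\le105\,({\rm tr}W_{jj})^4$, we have $\mathbb EN(\gamma)\le CM^{1/8}\sqrt{n_t}$.

On $m$ coordinates, the $2$-norm is at most $m^{3/8}$ times the $8$-norm. By Eq. (B2), there is therefore a list of at most $e^m$ points, independent of $\boldsymbol\phi$, with the following property. For every $z$ with $z^{\mathsf T}Vz\le1$, some listed point $\zeta$ satisfies
$$\max_{|S|=m}\sum_{j\in S}|z_j-\zeta_j|^2\le\rho^2,\qquad\rho=C\sqrt{n_t}\,(M/m)^{1/8}\ge2 .\tag{C1}$$

*Alignment.* For each listed $\zeta$, let $S_\zeta$ consist of the $m$ nodes with the largest $|\zeta_j|$. Choose $\alpha_j$ so that $\kappa_j=e^{2i\alpha_j}\sum_t\zeta_{t,j}^2$ is nonnegative. As $\kappa_j\le|\zeta_j|^2$,
$$|{\rm Im}(e^{i\phi_j}\zeta_j)|^2=\tfrac12(|\zeta_j|^2-\kappa_j)+\kappa_j\sin^2(\phi_j-\alpha_j)\ge\tfrac12|\zeta_j|^2\sin^2(\phi_j-\alpha_j).$$
Put $D_\zeta=\sum_{j\in S_\zeta}\sin^2(\phi_j-\alpha_j)\le m$. If $z\in\mathcal Z_{\boldsymbol\phi}$ and $\zeta$ satisfies Eq. (C1), the triangle inequality gives
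$$|\zeta|_{(m)}\sqrt{D_\zeta/2}\le\rho+\sqrt2\le2\rho .$$
At least $m$ of the $2m$ largest blocks of $z$ lie outside $S_\zeta$. By Eq. (C1), one of these has $|z_j-\zeta_j|\le\rho/\sqrt m$. Thus
$$|z|_{(2m)}\le|\zeta|_{(m)}+\rho/\sqrt m\le4\rho/\sqrt{D_\zeta}.$$
Lemma 2 now yields
$$\|Z_{2m}\|_2\le C\rho\sqrt{1+\Lambda}\;M^{1/4}m^{-3/4}.\tag{C2}$$

*Summation.* Bounding the fifteen largest blocks by Eq. (B2) gives
$$G\le90\sqrt{n_t}+2\sum_{8\le m\le M/2}Z_{2m}.$$
The first claim follows from Eqs. (C1) and (C2), Minkowski's inequality, and $M^{3/8}\sum_{m\le M}m^{-7/8}\le8\sqrt M$.

*One squeezer.* Let $f$ be an eigenvector for the smallest eigenvalue of $V$. Every $z$ with $z^{\mathsf T}Vz\le1$ now lies within $\sqrt2$ of $\zeta=\lambda f$ for some real $\lambda$. The set $S_\zeta$ and the angles $\alpha_j$ can be chosen independently of $\lambda$. Equation (C2) therefore holds with $\rho=2$, using Lemma 2 with $L=1$. The second claim follows from $M^{1/4}\sum_{m\le M}m^{-3/4}\le4\sqrt M$. ∎

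### D. Lower bound for adaptive protocols

Draw the phases independently with density proportional to $\cos^6(\pi\phi_j/2\omega)$ on $[-\omega,\omega]$, where $Q^{-1/2}\le\omega\le\pi/2$. It suffices to bound the resulting Bayes error. We may condition on any internal randomness of the protocol and pad it with empty runs, so that it has exactly $R$ runs. The run budgets satisfy $\nu_r\le n_t$ and $\sum_r\nu_r\le n$.

Let $y_{\le r}$ be the record after run $r$, and let
$$s_j^{(r)}=\partial_{\phi_j}\ln p(\boldsymbol\phi,y_{\le r}).$$
This is also the score of the posterior, which is $C^1$ and compactly supported. It is a martingale for the filtration generated by $(\boldsymbol\phi,y_{\le r})$.

Integration by parts gives $\mathbb E[(\hat\phi-\phi_{\rm avg})\sum_js_j^{(R)}]=1$. Cauchy–Schwarz and the orthogonality of martingale increments then give the van Trees inequality [18],
$$\frac1{\mathbb E(\hat\phi-\phi_{\rm avg})^2}\le\frac{CM}{\omega^2}+\mathbb E\sum_rF^{(r)}.\tag{D1}$$
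The prior term is at most $CMQ$. We bound the sum in three ways.

*First term of Eq. (1).* Equation (B2) gives $G\le6M\sqrt{n_t}$. By Lemma 1, $\sum_rF^{(r)}\le CM^2Q$.

*Third term.* For $\eta<1$, the bound $V\ge(1-\eta)/2$ gives $G^2\le2M/(1-\eta)$, so $\sum_rF^{(r)}\le48Mn/\ell$. With $\omega=\pi/2$, the prior term is at most $CMn/\ell$, because $\eta n\ge1$.

*Second term.* We first show that feedback cannot make the posterior too sharp. Given the phases and the past, the increment of $s_j^{(r)}$ is a centered polynomial of degree at most two in Gaussian variables. Its conditional variance is
$$F_{\{j\}}^{(r)}\le C\nu_rn_t,$$
by Lemma 1 and Eq. (B2). By Gaussian hypercontractivity [19], its conditional fourth moment is at most $81(F_{\{j\}}^{(r)})^2$.

The Burkholder–Rosenthal inequality [20] states that martingale differences $\xi_r$ obey
$$\mathbb E\Big(\sum_r\xi_r\Big)^4\le C\,\mathbb E\Big(\sum_r\mathbb E[\xi_r^2\mid\text{past}]\Big)^2+C\sum_r\mathbb E\,\xi_r^4 .$$
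Here $\sum_rF^{(r)}_{\{j\}}\le CQ$ along every record, and the prior score has fourth moment at most $C\omega^{-4}\le CQ^2$. Hence $\mathbb E(s_j^{(R)})^4\le CQ^2$.

Let $\Lambda_r$ be the value of $\Lambda$ for the posterior after run $r$, so that
$$\Lambda_r^2=\frac1M\sum_j\mathbb E\big[(s_j^{(r)})^4\,\big|\,y_{\le r}\big].$$
By Jensen's inequality, $\Lambda_r^2$ is a submartingale in the record, and $\mathbb E\Lambda_R^2\le CQ^2$. Doob's inequality gives $\Pr(\max_r\Lambda_r>x)\le CQ^2/x^2$. Integrating this tail gives $\mathbb E\max_r\Lambda_r\le CQ$.

Given $y_{\le r-1}$, the design of run $r$ is fixed, so Lemmas 1 and 3 apply with $\varrho$ equal to the posterior. Therefore
$$\mathbb E\sum_rF^{(r)}\le CMn_t\,\mathbb E\sum_r\nu_r(1+\Lambda_{r-1})\le CMQ^2 .$$

By Eq. (D1), the worst-case error is at least a constant times each of the three terms of Eq. (1). This proves (b).

For single-squeezer probes, the second part of Lemma 3 replaces the last bound by $Cn(n_t+MQ)\le CMnQ$, which proves (c). Only the loss term required $\omega=\pi/2$, so the other bounds also hold for $\omega=Q^{-1/2}$. ∎
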